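\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\A{{\mathbb A}}
\def\GL{{\rm GL}}
\def\SL{{\rm SL}}
\def\I{{\rm I}}
\def\hgt{{\rm ht}}
\let\ov\overline
\let\wt\widetilde
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\def\rem{\refstepcounter{theorem}\paragraph{Remark \thetheorem}}
\def\proof{\paragraph{Proof}}
\def\qed{\hfill$\square$\medskip}
\def\head#1{\begin{center}\textbf{#1}\end{center}}

\begin{document}

\title{The optimal instability bound for extension of structure groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Coiai and Holla proved that the vector bundles associated to semistable $G$-bundles by a fixed representation $\rho$ have bounded instability in characteristic $p$. We determine the best possible bound in terms of the slopes of the cotangent bundle, for every reductive group, representation and prime. For curves of genus $g\ge2$ it is $c(\rho)(2g-2)$, where $c(\rho)$ is read off from the restrictions of $\rho$ along certain homomorphisms $\SL_2\to G$. We show that $c(\rho)\le\lfloor\hgt(\rho)/p\rfloor$, and we compute $c(\rho)$ for tensor products of vector bundles of arbitrary ranks.
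\bigskip

\textit{Mathematics subject classification 14J60, 14H60, 14L24}
\end{abstract}

\section{Introduction}

Throughout, $k$ is an algebraically closed field of characteristic $p>0$, $G$ is a connected reductive group over $k$, and $X$ is a smooth projective variety of dimension $n$ with an ample divisor $H$. We ask exactly how unstable a vector bundle associated to a semistable $G$-bundle can be.

A rational $G$-bundle on $X$ is a principal bundle defined outside a closed subset of codimension at least two. It is semistable if, for each rational reduction to a parabolic subgroup, the dominant characters trivial on the radical of $G$ give line bundles of degree $\le0$. We fix a representation $\rho:G\to\GL(V)$ on which the radical acts by scalars. Its height $\hgt(\rho)$ is the largest value of a weight of $V$ on the sum of the positive coroots. We write $\I=\mu_{\max}-\mu_{\min}$ for the instability of a vector bundle.

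Let $E$ be semistable. In characteristic zero $\I(E(V))=0$ by Ramanan and Ramanathan \cite{RR}, and Ilangovan, Mehta and Parameswaran \cite{IMP} proved the same for $p>\hgt(\rho)$. The main theorem of Coiai and Holla \cite{CH} gives $\I(E(V))\le C(X,\rho)$ for all $p$, with an ineffective constant. The number of Frobenius pull-backs needed in their argument was estimated in \cite{GM} and \cite{Li}. Langer (Theorem 8.4 of \cite{La}) obtained an effective bound of the form $C(\rho)\max(L_{\max}(\Omega_X),0)/p$. For two semistable vector bundles on a curve of genus $g$, H.~M.~Sun \cite{Sun} showed that $\I(E_1\otimes E_2)\le 2g$. Here we find the optimal bound.

By \cite{La} the Harder-Narasimhan slopes of $(F^N)^*\Omega_X$, divided by $p^N$, do not depend on $N\gg0$. We list these \textbf{strong slopes} with multiplicity, replace the negative ones by $0$, and call the result $\sigma(X)\in\Q_{\ge0}^n$. On a curve of genus $g\ge1$ it is $2g-2$.

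Fix an embedding $G\subset\GL(V_0)$ and a Weyl invariant rational inner product on cocharacters. Let $q=p^N$ with $N\ge1$, and let $\alpha_q={\rm Spec}\,k[t]/(t^q)\subset{\mathbb G}_a$. A \textbf{graded homomorphism} consists of a homomorphism
$$u:\alpha_q^n\to G,\qquad u(t)=\sum_j u_jt^j,\qquad u_j\in{\rm End}(V_0),$$
and commuting rational cocharacters $\nu_1,\dots,\nu_n$ of $G$ such that $u_j$ has weight $-j_i/q$ for $\nu_i$. For $\sigma\in\Q^n_{\ge0}$ put $\nu_\sigma=\sum\sigma_i\nu_i$. The graded homomorphism is \textbf{$\sigma$-balanced} if $(\nu_\sigma,\xi)\le0$ for every rational cocharacter $\xi$ which commutes with $\nu_\sigma$ and whose parabolic $P(\xi)$ contains the image of $u$.

A \textbf{submodule} of $V$ is a subspace stable under $u$ and all the $\nu_i$. The \textbf{gap} of $V$ is the largest average $\nu_\sigma$-weight of a non-zero submodule minus the smallest average $\nu_\sigma$-weight of a non-zero quotient. Let $C_\rho(\sigma)$ be the supremum of the gap over all $q$ and all $\sigma$-balanced graded homomorphisms. It is homogeneous of degree one in $\sigma$, and it is at most $\hgt(\rho)\max_i\sigma_i/p$ (Lemma \ref{simple}).

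\begin{theorem}\label{main}
\begin{enumerate}
\item Every semistable rational $G$-bundle $E$ on $X$ satisfies
$$\mu_{\max}(E(V))-\mu_{\min}(E(V))\le C_\rho(\sigma(X)).$$
\item Let $\sigma\in\Q^n_{>0}$ and $C<C_\rho(\sigma)$. There are a smooth polarized variety $X$ of dimension $n$, with $\sigma(X)=a\sigma$ for some $a>0$, and a semistable $G$-bundle $E$ on $X$ with $\I(E(V))>aC$.
\end{enumerate}
\end{theorem}

In one variable we classify the balanced homomorphisms, with no restriction on $p$. For $\phi:\SL_2\to G$ put
$$\check\phi(s)=\phi\begin{pmatrix}s&0\\0&s^{-1}\end{pmatrix},\qquad u_\phi(t)=\phi\begin{pmatrix}1&0\\t&1\end{pmatrix}.$$
Call $(\phi,q)$ \textbf{admissible} if all weights of $\check\phi$ on ${\rm Lie}(G)$ are smaller than $2q$. Let $c(\rho)$ be the supremum, over the admissible pairs, of the gap of $V$ for the graded homomorphism $(u_\phi|_{\alpha_q},\check\phi/2q)$ and $\sigma=1$.

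\begin{theorem}\label{linear}
Assume that $X$ is a curve or that $p$ is good for $G$. Then every semistable rational $G$-bundle $E$ on $X$ satisfies
$$\I(E(V))\le c(\rho)\,\big(\sigma_1(X)+\dots+\sigma_n(X)\big).$$
For each $n\ge1$ and each $g\ge2$, no constant smaller than $c(\rho)$ works for all the varieties $S\times\P^{n-1}$ with $S$ a curve of genus $g$.
\end{theorem}

The hypothesis cannot be dropped: the inequality fails for ${\rm SO}_8$ on a surface in characteristic $2$ (Remark \ref{so8}). The last theorem makes $c(\rho)$ explicit. We write $x_+=\max(x,0)$.

\begin{theorem}\label{values}
\begin{enumerate}
\item We have $c(\rho)\le\lfloor\hgt(\rho)/p\rfloor$, with equality for all simple $\SL_2$-modules. If $p$ is at least the Coxeter number of every simple factor of $G$, then $c(\rho)\ge(\hgt(\rho)-p+1)/p$.
\item For the tensor product representation of $\GL_{r_1}\times\dots\times\GL_{r_m}$,
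$$c(\rho)=\max\ \sum_{j\ge1}p^{-j}\Big(\sum_{i=1}^m(d_{ij}-1)-p+1\Big)_+,$$
where the maximum is over the integers $1\le d_{ij}\le p$ with $\prod_jd_{ij}\le r_i$ for all $i$.
\end{enumerate}
\end{theorem}

For example, for semistable bundles of ranks $r_i\le p$ on curves of genus $g\ge2$ the optimal inequality is
$$\I(E_1\otimes\dots\otimes E_m)\le\Big(\sum(r_i-1)-p+1\Big)_+\frac{2g-2}{p}.$$
Optimality always refers to the class of varieties named in the statement. An individual variety may satisfy a better bound.

Here is an outline of the proof. In \cite{RR} and \cite{CH} a destabilizing subsheaf is studied through Kempf's flag \cite{Ke}, which is only defined over an inseparable extension of $k(X)$. We optimize instead among the flags which are transversal to Frobenius descent. This is modelled on Griffiths transversality, as used by Simpson \cite{Si} to pass from connections to Higgs fields. The leading term of the descent datum is then a homomorphism $\alpha_q^n\to G$, and two further optimizations make it graded and balanced. Conversely, balanced homomorphisms give semistable bundles on products of curves of the type studied by Tango and Raynaud \cite{Ra}. Admissible pairs give semistable bundles in every genus, by way of Gieseker's rank two bundles \cite{Gi}.

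Sections 3 and 4 contain the group theory. Theorems \ref{main} and \ref{linear} are proved in Section 5, and Theorem \ref{values} in Section 6.

\section{Basic definitions and notations}

\head{Cocharacters and leading terms}

Cocharacters are rational unless we call them real. We fix a maximal torus $T\subset G$. For a cocharacter $\nu$ we denote by $P(\nu)$ the parabolic subgroup of non-negative weights, by $U(\nu)$ its unipotent radical and by $L(\nu)$ the centralizer of $\nu$. They are the scheme theoretic intersections of $G$ with the corresponding subgroups of $\GL(V_0)$. In particular $u$ factors through $P(\xi)$, which we write $u\subset P(\xi)$, if and only if no $u_j$ has a negative $\xi$-weight.

For a vector $v$ in a representation, $m(v,\nu)$ is the smallest $\nu$-weight occurring in $v$, and $v_\nu$ is the component of this weight. We put $m(0,\nu)=\infty$. If $v\ne0$ and $\xi$ commutes with $\nu$, then for small $\delta>0$
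\begin{equation}\label{perturb}
m(v,\nu+\delta\xi)=m(v,\nu)+\delta\,m(v_\nu,\xi).
\end{equation}
The \textbf{filtration} defined by $\nu$ is its conjugacy class under $P(\nu)$. Both $m(v,\nu)$ and $\|\nu\|$ depend only on the filtration. Any two filtrations have representatives in a common maximal torus.

Let $u:\alpha_q^n\to G$ be a homomorphism. Suppose that $m(u_j,\nu)\ge-j\cdot\sigma/q$ for all $j$, where $\sigma\in\Q^n$. The components for which equality holds form a homomorphism $\ov u:\alpha_q^n\to G$, the \textbf{leading term} of $u$. Indeed
$$\ov u(t)=\lim_{\delta\to0}\ \nu(\delta)\,u(\delta^{\sigma_1/q}t_1,\dots,\delta^{\sigma_n/q}t_n)\,\nu(\delta)^{-1}.$$
If $u$ fixes $v$, then $\ov u$ fixes $v_\nu$. The same holds for real $(\nu,\sigma)$, since some rational point satisfies the same finitely many rational equalities and strict inequalities.

\head{Frobenius descent and strong slopes}

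Let $K=k(X)$, with separable closure $K_s$, and put $K_q=K_s^{1/q}$. Thus $\ov K=\bigcup_q K_q$. Let $\pi:X_q\to X$ be the normalization in $K^{1/q}$; as a morphism of schemes it is $F^N$. Degrees on $X_q$ are normalized so that $\pi^*$ preserves them. The strong slopes of $\Omega_{X_q}$ are then those of $\Omega_X$ divided by $q$.

Choose a separating transcendence basis $x_1,\dots,x_n$ of $K$. Then
$$K_q\otimes_{K_s}K_q=K_q[t]/(t_1^q,\dots,t_n^q),\qquad t_i=1\otimes x_i^{1/q}-x_i^{1/q}\otimes1.$$
We write $\tau(f)=1\otimes f=\sum_b D_b(f)t^b$. A point $e\in E(K_q)$ of a rational $G$-bundle will be called a frame. Its two pull-backs differ by an element $\gamma(t)=\sum\gamma_jt^j$ of $G(K_q\otimes_{K_s}K_q)$, defined by ${\rm pr}_2^*e={\rm pr}_1^*e\cdot\gamma$. We have $\gamma_0=1$, and the frame $eg$ gives $g^{-1}\gamma\,\tau(g)$. The cocycle condition reads
\begin{equation}\label{cocycle}
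\binom{i+j}{i}\gamma_{i+j}=\sum_{a+b=i}\gamma_aD_b(\gamma_j).
\end{equation}
If $v$ is a rational section of an associated bundle $E(R)$, its coordinate vector $v_e\in R\otimes K_q$ satisfies
\begin{equation}\label{horizontal}
\gamma\,\tau(v_e)=v_e.
\end{equation}

The next statement combines theorems of Langer and of Ramanan and Ramanathan.

\begin{proposition}\label{strong}
Let $M$ be connected reductive and let ${\cal F}$ be a rational $M$-bundle on $X_q$, trivialized over $\ov K$. There is a cocharacter $\nu$ of $M_{\ov K}$ such that for every representation $R$ of $M$:
\begin{enumerate}
\item the weights of $\nu$ on $R$ are the strong slopes of ${\cal F}(R)$;
\item if a line bundle $\ell$ maps non-trivially to ${\cal F}(R)$, with image generically spanned by $v$, then $\deg\ell\le m(v,\nu)$.
\end{enumerate}
\end{proposition}
\proof By Theorem 5.1 of \cite{La}, the canonical reduction of some Frobenius pull-back of ${\cal F}$ has a strongly semistable Levi bundle. The degrees of the characters of the Levi group define a central cocharacter $\nu$ of that group, and the canonical parabolic is $P(\nu)$. By Theorem 3.23 of \cite{RR}, a representation on which the radical acts by scalars takes strongly semistable bundles to strongly semistable bundles. So the graded piece of weight $w$ in the pull-back of ${\cal F}(R)$ is strongly semistable of slope $w$. This gives (1). For (2), note that $\ell$ maps non-trivially to the piece of weight $m(v,\nu)$. \qed

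\section{Geometric invariant theory of infinitesimal subgroups}

The results of this section and the next hold over any algebraically closed field of characteristic $p$.

Fix $u:\alpha_q^n\to G$ and $\sigma\in\Q^n_{\ge0}$. Call a cocharacter $\nu$ \textbf{contracting} if all $\nu$-weights of each $u_j$ are $\le-j\cdot\sigma/q$. Call it \textbf{optimal} if it is contracting of minimal norm. A contracting $\nu$ defines a leading term, by the construction of Section 2 applied to $(-\nu,-\sigma)$. The following lemma is the argument of \cite{Ke} and \cite{RR} in this setting.

\begin{lemma}\label{kempf}
Let $(u;\nu_1,\dots,\nu_n)$ be a graded homomorphism.
\begin{enumerate}
\item There is an optimal $\nu_0$, and the filtration defined by $-\nu_0$ is unique. The group $P(-\nu_0)$ contains every element of $G(k)$ which conjugates each $u_j$ to a multiple of itself. One can choose $\nu_0$ to commute with any given torus of such elements.
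\item If $\nu$ is contracting and commutes with $\nu_0$, then $(\nu,\nu_0)\ge\|\nu_0\|^2$.
\item Let $\ov u$ be the leading term for $\nu_0$. If $\xi$ commutes with $\nu_0$ and $\ov u\subset P(\xi)$, then $(\nu_0,\xi)\le0$.
\item The graded homomorphism is $\sigma$-balanced if and only if $\nu_\sigma$ is optimal.
\end{enumerate}
\end{lemma}
\proof The cocharacter $\nu_\sigma$ is contracting. The contracting cocharacters of a maximal torus are the rational points of a rational polyhedron, and up to conjugacy only finitely many polyhedra occur. So the minimum is attained. To be contracting is a property of the filtration defined by $-\nu$. Placing two optimal filtrations in one torus, we see from the strict convexity of $\|\cdot\|^2$ that they are equal. An element as in (1) preserves the set of contracting cocharacters, hence this filtration, so it lies in $P(-\nu_0)$. Every maximal torus of $P(-\nu_0)$ contains a representative of the filtration. This proves (1), and (2) follows from convexity.

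In (3), $\nu_0-\delta\xi$ is contracting for small $\delta>0$, so its norm is at least $\|\nu_0\|$. This also gives one implication in (4). For the other, choose $\nu_0$ commuting with $\nu_\sigma$. Then $u\subset P(\nu_\sigma-\nu_0)$. Hence $\|\nu_\sigma\|^2\le(\nu_\sigma,\nu_0)$, and $\|\nu_\sigma\|\le\|\nu_0\|$. \qed

We denote by $\check\omega_\alpha$ the fundamental coweight of a simple root $\alpha$, taken orthogonal to the centre, and by $e_1,\dots,e_n$ the standard basis of $\Q^n$.

\begin{lemma}\label{simple}
Let a graded homomorphism be $\sigma$-balanced, with $\nu_\sigma$ dominant, and put $b=\max_i\sigma_i/p$. Then $\nu_\sigma=\sum a_\alpha\check\omega_\alpha$ with $0\le a_\alpha\le b$. Consequently the weights of $\nu_\sigma$ on $V$ have absolute value at most $b\,\hgt(\rho)/2$.
\end{lemma}
\proof Taking $\xi$ central, we see that $\nu_\sigma$ is orthogonal to the centre. Suppose that $a_\alpha>b$. Since $u\subset P(-\nu_\sigma)$, each $T$-weight of $u_j$ is a sum of roots $\beta$ with $\langle\beta,\nu_\sigma\rangle\le0$. For $j=p^ce_i$ with $p^c<q$, the $\nu_\sigma$-weight of $u_j$ is at least $-b$, so none of these roots involves $\alpha$. Every coefficient of $u$ is a multiple of a product of these special ones. Therefore $u\subset P(\check\omega_\alpha)$. This is impossible, because $(\nu_\sigma,\check\omega_\alpha)>0$. The last assertion holds because dominant weights are non-negative on each $\check\omega_\alpha$, and $2\sum\check\omega_\alpha$ is the sum of the positive coroots. \qed

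\begin{lemma}\label{good}
Assume that $p$ is good for $G$, and let $(u;\nu_1,\dots,\nu_n)$ be $e_i$-balanced. Let $u^i$ be the restriction of $u$ to the $i$-th factor. Then $(u^i;\nu_i)$ is $1$-balanced.
\end{lemma}
\proof Choose a group $G'$ with the same adjoint group as $G$ which is a product of general linear groups and of simply connected simple groups not of type $A$. In a general linear group, and in a simple group in very good characteristic, the centralizer of every closed subgroup scheme is smooth (Theorem 1.1 of \cite{He}). So the same is true in $G'$.

The isogeny from the derived group of $G'$ to that of $G$ identifies the unipotent radicals of corresponding parabolics. As $u\subset U(-\sum\nu_l)$, it lifts to $G'$. Let $Z$ be the centralizer of the lift of $u^i$. It contains the lift of $u$. Let $\nu_0$ be optimal for $u^i$. By Lemma \ref{kempf}(1), $Z(k)$ lies in the parabolic of $G'$ corresponding to $P(-\nu_0)$. Since $Z$ is smooth, so does $Z$. Hence $u\subset P(-\nu_0)$.

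It follows that $\nu_0$ is contracting for $u=\prod u^l$ and $\sigma=e_i$. By Lemma \ref{kempf}(4) we get $\|\nu_i\|\le\|\nu_0\|$. Thus $\nu_i$ is optimal for $u^i$. \qed

\section{A result on homomorphisms from $\SL_2$}

In this section $n=1$ and $\sigma=1$. For $q=p$ and good $p$, the theorem below belongs to the theory of good and optimal $\SL_2$-homomorphisms of Seitz \cite{Se} and McNinch \cite{Mc}. We need it for all $q$ and all $p$.

\begin{theorem}\label{sl2}
A graded homomorphism $(u;\nu)$ is balanced if and only if there is an admissible pair $(\phi,q)$ with $u=u_\phi|_{\alpha_q}$ and $\nu=\check\phi/2q$. In particular $C_\rho(1)=c(\rho)$.
\end{theorem}

We may assume that $\nu$ is a cocharacter of $T$. Call a polynomial map $\A^1\to U(-\nu)$ homogeneous if its coefficient of $t^j$ has $\nu$-weight $-j/q$ for all $j$. Equivalently, its coordinate at each root $\beta$ is zero or a monomial of degree $-q\langle\beta,\nu\rangle$.

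\begin{lemma}\label{lift}
There is a homogeneous map $\wt u:\A^1\to U(-\nu)$ with $\wt u(t+s)=u(s)\,\wt u(t)$ for $s\in\alpha_q$.
\end{lemma}
\proof Filter $U(-\nu)$ by the $\nu$-weights of the roots. This is a central series whose quotients are vector groups. Start with $\wt u=1$. Suppose that the error $z(t,s)=\wt u(t+s)^{-1}u(s)\wt u(t)$ lies in a given step of the series. Modulo the next step it is a homogeneous polynomial with $z(t,s+s')=z(t+s,s')+z(t,s)$. Now $H^1(\alpha_q,k[t])=0$, since $k[t]$ is a sum of copies of the regular representation. Hence $z(t,s)=b(t+s)-b(t)$ with $b$ homogeneous. Multiplying $\wt u$ by a homogeneous lift of $b$ moves the error into the next step. \qed

The main point is that $\nu$ lies in the fundamental alcove.

\begin{proposition}\label{alcove}
If $(u;\nu)$ is balanced, then $\langle\beta,\nu\rangle<1$ for every root $\beta$.
\end{proposition}
\proof By Lemma \ref{kempf}, every element of $G(k)$ which centralizes $u$ lies in $P(-\nu)$. Suppose that $w=\langle\beta,\nu\rangle\ge1$. We will find a non-trivial element of $U(\nu)(k)$ which centralizes $u$, and this is a contradiction.

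Let $x_\beta:{\mathbb G}_a\to G$ be the root homomorphism and put
$$y(a,t)=\wt u(t)\,x_\beta(at^{-q})\,\wt u(t)^{-1}.$$
This loop has two properties. Its coefficient of $a^it^{-j}$ has $\nu$-weight $i(w-1)+j/q$. Also, since $(t+s)^q=t^q$ for $s\in\alpha_q$,
\begin{equation}\label{equi}
y(a,t+s)=u(s)\,y(a,t)\,u(s)^{-1}.
\end{equation}

For any $k$-algebra $A$, an element of $G(A[t,t^{-1}][[a]])$ congruent to $1$ modulo $a$ has a unique factorization $y_-y_+$ with
$$y_-\in G(A[t^{-1}][[a]]),\qquad y_+\in G(A[t][[a]]),$$
where $y_\pm\equiv1$ modulo $a$ and $y_-\equiv1$ modulo $t^{-1}$. This follows, one power of $a$ at a time, from the smoothness of $G$ and from $A[t,t^{-1}]=t^{-1}A[t^{-1}]\oplus A[t]$. Both summands are preserved by scaling $t$ and by nilpotent translations of $t$. So by uniqueness the factor $y_-$ of our loop has the same two properties as $y$.

The monomials of $y_--1$ have $j\ge1$, so their coefficients have positive weight. Thus $y_-$ takes values in $U(\nu)$. Since the weights of ${\rm End}(V_0)$ are bounded, the degree of $y_-$ in $t^{-1}$ is at most some integer $J$. Moreover $y_-\ne1$: its coefficient of $at^{-q}$ is the root vector of $\beta$.

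Let $Z$ be the affine $k$-scheme of finite type which parametrizes the polynomials $z(t)=1+\sum_{j=1}^Jz_jt^{-j}$ with values in $U(\nu)$ satisfying $z(t+s)=u(s)z(t)u(s)^{-1}$. Then $y_-$ is a non-constant $k[[a]]$-point of $Z$, so $\dim Z\ge1$. Hence $Z$ has a point $z$ over a Laurent series field whose coordinates are not all integral. After a finite extension of this field, choose $b$ of positive valuation such that all $b^jz_j$ are integral and at least one has non-zero reduction. Then $z'(t)=z(t/b)$ satisfies
$$z'(t+bs)=u(s)\,z'(t)\,u(s)^{-1}.$$
The reduction of $z'$ is therefore a non-constant map $\A^1\setminus\{0\}\to U(\nu)$ whose values centralize $u$. \qed

\head{Proof of Theorem \ref{sl2}}

Let $B^-\subset\SL_2$ be the lower triangular group. Its character of weight $d$ gives a line bundle of degree $d$ on $\SL_2/B^-=\P^1$.

Suppose that $(u;\nu)$ is balanced. By Proposition \ref{alcove}, the root coordinates of $\wt u(t+s)$ and of $\wt u(s)\wt u(t)$ are homogeneous polynomials of degree less than $q$. They agree modulo $s^q$, so they are equal. Thus $\wt u$ is a homomorphism ${\mathbb G}_a\to G$ extending $u$.

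Let $G'$ be the reductive subgroup generated by $T$ and the root groups with $2q\langle\beta,\nu\rangle\in\Z$. It contains the image of $\wt u$, and $2q\nu$ is an integral cocharacter of its adjoint group $G'_{\rm ad}$. So $\wt u$ and $2q\nu$ define a homomorphism $\psi:B^-\to G'_{\rm ad}$, and hence a homogeneous $G'_{\rm ad}$-bundle on $\P^1$.

The canonical reduction of this bundle is unique \cite{Be}, so it is homogeneous. It is therefore given by a parabolic of $G'$ containing $\wt u$ and $\nu$. A dominant character of this parabolic has the form $(\xi,\cdot)$, where $\xi$ commutes with $\nu$ and $u\subset P(\xi)$. The degree of the corresponding line bundle is $2q(\xi,\nu)\le0$. So the bundle is semistable. Every bundle on $\P^1$ reduces to a maximal torus \cite{Ha}, so a semistable bundle with adjoint structure group is trivial.

The action of $\SL_2$ on the trivial bundle is given by a morphism $\SL_2\times\P^1\to G'_{\rm ad}$, which must be constant along $\P^1$. It is thus a homomorphism $\SL_2\to G'_{\rm ad}$, and for a suitable trivialization it extends $\psi$. Lift it to a homomorphism $\phi$ into the derived group of $G'$. Then $u_\phi=\wt u$, and $\zeta=\check\phi-2q\nu$ is central in $G'$. We have $(\check\phi,\zeta)=0$. Balancedness applied to $\pm\zeta$ gives $(\nu,\zeta)=0$. Hence $\zeta=0$, and $(\phi,q)$ is admissible by Proposition \ref{alcove}.

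Conversely, let $(\phi,q)$ be admissible. Let $\xi$ commute with $\check\phi$, and suppose that $u_\phi|_{\alpha_q}\subset P(\xi)$. Take root coordinates for a maximal torus containing $\xi$ and $\check\phi$. The coordinates of $u_\phi$ are monomials of degree less than $q$, so those which vanish on $\alpha_q$ vanish identically. Hence $\phi(B^-)\subset P(\xi)$. This gives a reduction to $P(\xi)$ of the trivial bundle $\SL_2\times^{B^-}G$. The degree of its character $(\xi,\cdot)$ is $(\xi,\check\phi)$, which is therefore $\le0$. \qed

\section{The proof of the main Theorems}

\head{The upper bounds}

Let $R$ be a representation on which the radical of $G$ acts trivially, and let $Y\subset R$ be a non-zero closed $G$-stable cone. Consider all $\sigma$-balanced graded homomorphisms, and all non-zero $v\in Y$ which are fixed by $u$ and are eigenvectors of every $\nu_i$. Let $C_Y(\sigma)\ge0$ be the supremum of the $\nu_\sigma$-weights of these vectors.

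This number does not change if $k$ is replaced by $\ov K$. Indeed, fix $q$, the $\nu_i$ in $T$, and the weights of $v$. A homomorphism fails to be balanced exactly when some $L(\nu_\sigma)$-conjugate of it has its $T$-weights in one of finitely many sets. So the possible pairs $(u,v)$ form a constructible set defined over $k$.

\begin{theorem}\label{cone}
Let $E$ be a semistable rational $G$-bundle and $\sigma=\sigma(X)$. Let $\ell\subset E(R)$ be a rational line subbundle contained in $E(Y)$. Then
$$\deg\ell\le C_Y(\sigma)\qquad\mbox{and}\qquad\deg\ell\le\sum_i\sigma_i\,C_Y(e_i).$$
\end{theorem}
\proof Let $v$ span $\ell$ at the generic point, and fix a rational number $\epsilon>0$.

\medskip\noindent\emph{Step 1. The optimal transversal filtration.}
Let $e\in E(K_q)$ be a frame and $\nu$ a cocharacter of $T$. Call $(e,\nu)$ \textbf{transversal} if
\begin{equation}\label{trans}
m(\gamma_j,\nu)\ge-|j|/q\qquad\mbox{for all }j.
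\end{equation}
This does not depend on $q$, because passing to $pq$ replaces $t_i$ by $t_i^p$. It is unchanged if $e$ is multiplied by an element of $P(\nu)$. So it is a property of the filtration of $E_{\ov K}$ defined by $(e,\nu)$. We claim that
$$\Phi(e,\nu)=m(v_e,\nu)-\frac\epsilon2\|\nu\|^2$$
attains its maximum on transversal filtrations, at a unique one.

The operators $D_b$ preserve the weight spaces of $T$. By (\ref{cocycle}) and Lucas' theorem on binomial coefficients, it is therefore enough to impose (\ref{trans}) for $j=p^ce_i$. So for fixed $e$ the transversal $\nu$ form a polyhedron
$$\langle\chi,\nu\rangle\ge-b_\chi,\qquad b_\chi\in\{\infty,\,p^{-1},\,p^{-2},\dots\},$$
where $\chi$ runs through the weights of ${\rm End}(V_0)$. By Dickson's lemma, every family of such polyhedra has finitely many members such that each member lies in one of them. There are also only finitely many possibilities for the set of weights of $v_e$. On each polyhedron $\Phi$ is strictly concave, and its maximum is attained at a rational point. This proves existence. Uniqueness follows by placing two filtrations in one torus.

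Let $(e,\lambda)$ be the maximum, with $\lambda$ dominant. It is orthogonal to the centre, since its central part affects only the norm. Put $P=P(\lambda)$, $L=L(\lambda)$ and $v_0=(v_e)_\lambda\in Y$. By (\ref{trans}) the limit
$$u(t)=\lim_{\delta\to0}\lambda(\delta)\,\gamma(\delta^{1/q}t)\,\lambda(\delta)^{-1}$$
exists, and $u_j$ is the component of $\gamma_j$ of weight $-|j|/q$. In (\ref{cocycle}) the terms with $b\ne0$ have weights greater than $-|i+j|/q$. Hence $u$ is a homomorphism $\alpha_q^n\to G_{\ov K}$. Taking the same limit in (\ref{horizontal}) shows that $u$ fixes $v_0$.

Replacing $e$ by $el$ with $l\in L(\ov K)$ replaces $(u,v_0)$ by $(l^{-1}ul,l^{-1}v_0)$. Let $\xi$ be a cocharacter of $L_{\ov K}$ with $u\subset P(\xi)$. After such a change $\xi$ lies in $T$, and $\lambda+\delta\xi$ is transversal for small $\delta>0$. By maximality and (\ref{perturb}),
\begin{equation}\label{critical}
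m(v_0,\xi)\le\epsilon(\lambda,\xi).
\end{equation}

\medskip\noindent\emph{Step 2. The degree of this filtration.}
By uniqueness the filtration is invariant under ${\rm Aut}(\ov K/K)$. So for large $q$ it is defined over $K^{1/q}$, and it gives a rational reduction $E_P$ of $\pi^*E$. For a central cocharacter $\xi$ of $L$, let $d(\xi)$ be the degree of $E_P$ on the rational character $(\xi,\cdot)$. We claim that $d(\lambda)\le A$ for a constant $A$ which depends only on $E$.

Write $\lambda=\sum a_\alpha\check\omega_\alpha$, and consider a simple root with $a_\alpha>0$. A fixed positive multiple of $d(\check\omega_\alpha)$ is the degree of a line subbundle of $\pi^*E(R_\alpha)$, for a fixed representation $R_\alpha$. So $d(\check\omega_\alpha)$ is bounded above in terms of the strong slopes of $E(R_\alpha)$. This takes care of the roots with $a_\alpha<n$.

Suppose that $a_\alpha\ge n$. The element $\gamma$, and its degeneration to $u$, lie in the open cell $U(-\lambda)P$, because they are trivial modulo a nilpotent ideal. Since the limit exists, the coordinate of $\gamma$ at a root $-\beta$ of $U(-\lambda)$ contains only monomials of degree $\ge q\langle\beta,\lambda\rangle$. All monomials of degree $\ge qn$ vanish. Hence $\gamma\in P(\check\omega_\alpha)$, which says that the induced reduction to $P(\check\omega_\alpha)$ descends to $X$. As $E$ is semistable, $d(\check\omega_\alpha)\le0$. The claim follows.

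\medskip\noindent\emph{Step 3. Passage to the Levi bundle.}
Let $E_L$ be the Levi bundle of $E_P$. Projection to the lowest graded piece gives a map $\pi^*\ell\to E_L(R)$, with image generically spanned by $v_0$.

Let ${\cal I}$ be the ideal of the diagonal in $X_q\times_XX_q$. We show that $u$ is the generic value of a section of
$$E_L({\rm End}\,V_0)\otimes\bigoplus_c{\cal I}^c/{\cal I}^{c+1}$$
which is regular wherever $E_P$ is defined. An \'etale local section of $E_P$ gives a regular cocycle $\gamma$. By transversality its component of weight $-w<0$ lies in ${\cal I}^{\lceil qw\rceil}$ at the generic point. This then holds everywhere, because the sheaves ${\cal O}/{\cal I}^c$ are locally free over $X_q$. Take the class of the component of weight $-c/q$ in ${\cal I}^c/{\cal I}^{c+1}$. If the local section is multiplied by an element of $P$, this class is conjugated by the image of that element in $L$. So the classes glue to the required section.

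The bundle $\bigoplus{\cal I}^c/{\cal I}^{c+1}$ is associated to $\Omega_{X_q}$ by the representation $k[t]/(t_1^q,\dots,t_n^q)$ of $\GL_n$. Apply Proposition \ref{strong} to the $L\times\GL_n$-bundle $(E_L,\Omega_{X_q})$, to the line bundle $\pi^*\ell$ and to the section $u$. Let $\nu'$ be the $L$-component of the resulting cocharacter. Make a linear change of the coordinates $t_i$ over $\ov K$ which diagonalizes the other component. Then $t_i$ has weight at most $\sigma_i/q$, and we obtain
\begin{equation}\label{global}
\deg\ell\le m(v_0,\nu'),\qquad(\lambda,\nu')=d(\lambda),\qquad m(u_j,\nu')\ge-j\cdot\sigma/q.
\end{equation}
The change of coordinates affects neither (\ref{critical}) nor the fact that $u_j$ has $\lambda$-weight $-|j|/q$.

\medskip\noindent\emph{Step 4. Making $u$ graded.}
Choose real numbers $\sigma_i'>\sigma_i$ which are linearly independent over $\Q$. We maximize
$$\Psi(\nu)=m(v_0,\nu)-\epsilon(\lambda,\nu)$$
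over the real cocharacters $\nu$ of $L_{\ov K}$ with $m(u_j,\nu)\ge-j\cdot\sigma'/q$ for all $j$. The cocharacter $\nu'$ is one of them.

In each maximal torus of $L_{\ov K}$ this is a linear program, once we add a variable for the value of $\Psi$. It is feasible, and it is bounded because of (\ref{critical}). Up to conjugacy there are finitely many such programs, so the maximum is attained. In each program it is attained on a minimal face, which is the solution set of some of the constraints taken as equations. These equations have rational coefficients, and their right hand sides are rational linear forms in $\sigma'$. So some maximum has the form $\nu_{\sigma'}=\sum\sigma'_i\nu_i$, where $(\nu_1,\dots,\nu_n)$ belongs to a finite list of tuples of commuting rational cocharacters. The list does not depend on $\sigma'$.

Let $u'$ be the leading term of $u$ for $(\nu_{\sigma'},\sigma')$, and let $v_1\in Y$ be the lowest $\nu_{\sigma'}$-component of $v_0$. Then $u'$ fixes $v_1$. Since the $\sigma'_i$ are linearly independent, $(u';\nu_1,\dots,\nu_n)$ is a graded homomorphism and $v_1$ is an eigenvector of every $\nu_i$. If $\xi$ commutes with $\lambda$ and all $\nu_i$, and $u'\subset P(\xi)$, then $\nu_{\sigma'}+\delta\xi$ satisfies the constraints for small $\delta>0$. Hence
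\begin{equation}\label{critical2}
m(v_1,\xi)\le\epsilon(\lambda,\xi).
\end{equation}
Put $\psi_i=m(v_1,\nu_i)-\epsilon(\lambda,\nu_i)$, so that $\Psi(\nu')\le\sum\sigma_i'\psi_i$. Let $\sigma'$ tend to $\sigma$ along a sequence on which the $\nu_i$ and $v_1$ are constant. From (\ref{global}) and Step 2 we get
\begin{equation}\label{almost}
\deg\ell\le\sum_i\sigma_i\psi_i+\epsilon A.
\end{equation}

\medskip\noindent\emph{Step 5. Making $u'$ balanced.}
We show that $\sum\kappa_i\psi_i\le C_Y(\kappa)$ for every $\kappa\in\Q_{\ge0}^n$. We may assume that $\kappa\ne0$. Choose $\nu_0$ optimal for $u'$ and $\kappa$, commuting with $\lambda$ and all $\nu_i$. A positive multiple of $\lambda$ is contracting, so $(\lambda,\nu_0)\ge0$ by Lemma \ref{kempf}(2). Put $\eta=\nu_\kappa-\nu_0$. Then $u'\subset P(\eta)$, and (\ref{critical2}) for $\xi=\eta$ gives
$$\sum_i\kappa_i\psi_i\le-m(v_1,-\nu_0)-\epsilon(\lambda,\nu_0)\le-m(v_1,-\nu_0).$$
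The right hand side is the weight of the highest $\nu_0$-component $v_2\in Y$ of $v_1$. This vector is fixed by the leading term $\ov u$ of $u'$ for $\nu_0$.

Choose $i$ with $\kappa_i>0$ and replace $\nu_i$ by $\nu_i-\eta/\kappa_i$. Since $\eta$ centralizes $\ov u$, we obtain a grading of $\ov u$ for which $\nu_\kappa=\nu_0$. It is $\kappa$-balanced by Lemma \ref{kempf}(3), and $v_2$ is an eigenvector of all its cocharacters. So the weight of $v_2$ is at most $C_Y(\kappa)$, as required.

Now use $\kappa=\sigma$, or $\kappa=e_1,\dots,e_n$, in (\ref{almost}), and let $\epsilon$ tend to $0$. \qed

We deduce the inequalities of Theorems \ref{main} and \ref{linear}. Let ${\cal V}'$ and ${\cal V}''$ be the first and the last Harder-Narasimhan factors of $E(V)$, of ranks $a$ and $b$. Take
$$R=(\wedge^aV)^{\otimes b}\otimes(\wedge^bV^*)^{\otimes a},\qquad\ell=(\det{\cal V}')^{b}\otimes(\det{\cal V}'')^{-a},$$
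and let $Y$ be the cone over the product of the two Grassmannians. Then $\deg\ell=ab\,\I(E(V))$. A vector as in the definition of $C_Y(\kappa)$ corresponds to a submodule of $V$ of dimension $a$ and a quotient of dimension $b$. Hence $C_Y(\kappa)\le ab\,C_\rho(\kappa)$. This proves Theorem \ref{main}(1), and also that
$$\I(E(V))\le\sum_i\sigma_i(X)\,C_\rho(e_i).$$
If $n=1$, or if $p$ is good, then $C_\rho(e_i)\le C_\rho(1)=c(\rho)$ by Lemma \ref{good} and Theorem \ref{sl2}. This is the inequality of Theorem \ref{linear}.

\head{A criterion for semistability}

\begin{lemma}\label{criterion}
Let $(u;\nu_1,\dots,\nu_n)$ be $\sigma$-balanced, and put $\nu=\nu_\sigma$. Let $E$ be a $G$-bundle such that $\pi^*E$ has a reduction to $P(\nu)$, with generic frame $e$. Assume that for some $a>0$ and every representation $R$:
\begin{enumerate}
\item the graded piece of weight $w$ of $\pi^*E(R)$ is a sum of line bundles of degree $aw$;
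\item $u$ fixes $(v_e)_\nu$ for every non-zero rational section $v$ of $E(R)$.
\end{enumerate}
Then $E$ is semistable.
\end{lemma}
\proof Let $Q$ be a maximal parabolic. Embed $G/Q$ in the space of lines of a representation $R$, using a dominant character $\chi$ trivial on the radical. A rational reduction to $Q$ gives a line subbundle $\ell\subset E(R)$, which is the bundle associated to $\chi$. Let $v$ span it generically. By (1), $\deg\ell\le a\,m(v_e,\nu)$.

The line through $(v_e)_\nu$ is a point of $G/Q$ fixed by $\nu$ and by $u$. Its stabilizer is $P(\xi)$, where $\xi$ commutes with $\nu$, and acts on the line by the character $(\xi,\cdot)$. Hence $m(v_e,\nu)=(\xi,\nu)\le0$. \qed

\head{Proof of Theorem \ref{main}(2)}

Take a $\sigma$-balanced graded homomorphism whose gap exceeds $C$. Choose a multiple $d\ge4$ of $q$ such that all $d\nu_i$ are integral. Let $S$ be the plane curve with affine equation $y^d-y=x^{d-1}$. On the affine part $x$ is an \'etale coordinate. There is one point $\infty$ at infinity. In the coordinates $y_1=y/x$ and $z=1/x$ the equation becomes $y_1^d-y_1z^{d-1}=z$. So $S$ is smooth, $\deg\Omega_S=d(d-3)$, and $y_1$ is a local parameter at $\infty$. Another local parameter is $w=y_1(z/y_1^d)^{d-2}$, and
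$$x=y_1^{-d}+f^dw,\qquad\mbox{where }f=y_1^{d-3}.$$

Cover $S$ by the affine part and a small neighbourhood of $\infty$, with coordinates $x$ and $w$. On $S_q\times_SS_q$, let $t_x$ be the difference of the two pull-backs of $x^{1/q}$, and define $t_w$ likewise. On the overlap $t_x=f^{d/q}t_w$.

Put $X=S^n$. Over each product of charts, descend the trivial $G$-bundle on $X_q$ by the cocycle $\gamma=u(t_1,\dots,t_n)$. Changing the $i$-th chart conjugates this cocycle by $(d\nu_i)(f)$, which is a function on $X$. These functions commute, so they glue the local bundles to a $G$-bundle $E$ on $X$.

Since $f$ vanishes to order $d-3$ at $\infty$, a vector with $\nu_i$-weights $w_i$ gives a line bundle summand of $\pi^*E(R)$ of degree $\sum w_i\deg{\rm pr}_i^*\Omega_S$. Take $H=\sum h_i\,{\rm pr}_i^*(\infty)$ with the $h_i$ proportional to the $1/\sigma_i$. Then $\deg{\rm pr}_i^*\Omega_S=a\sigma_i$ for some $a>0$. So $\sigma(X)=a\sigma$, and condition (1) of Lemma \ref{criterion} holds.

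Condition (2) follows from (\ref{horizontal}) by applying $\nu_\sigma(\delta)$, substituting $\delta^{\sigma_i/q}t_i$ for $t_i$, and taking the lowest power of $\delta$. Here we use that all $\sigma_i$ are positive. Thus $E$ is semistable. A submodule of $V$ gives a subbundle of $E(V)$ whose slope is $a$ times its average $\nu_\sigma$-weight, and similarly for quotients. Hence $\I(E(V))>aC$. \qed

\head{End of the proof of Theorem \ref{linear}}

Fix $g\ge2$ and an admissible pair $(\phi,q)$. We need a curve $S$ of genus $g$, an $\SL_2$-bundle ${\cal E}$ on $S$, and a line subbundle $\Theta\subset\pi^*{\cal E}$ whose second fundamental form $\Theta\to\Theta^{-1}\otimes\Omega_{S_q}$ is an isomorphism. Such objects are known as Frobenius-projective structures \cite{Ho}, or dormant opers of level $N$.

We recall Gieseker's construction \cite{Gi}. Over a complete algebraically closed valued extension of $k$, take a Schottky group of rank $g$ and lift it to $\Gamma\subset\SL_2$. Let ${\cal D}\subset\P^1$ be its domain of discontinuity. The $N$-th relative Frobenius of the Mumford curve ${\cal D}/\Gamma$ is the map ${\cal D}/\Gamma\to{\cal D}^{(q)}/\Gamma=S$. The representation $\Gamma\subset\SL_2$ defines ${\cal E}$ on $S$, and the tautological line bundle on ${\cal D}$ defines $\Theta$. The second fundamental form is the derivative of the inclusion ${\cal D}\subset\P^1$, so it is an isomorphism. All of this is algebraic by rigid GAGA. Spreading out and specializing gives an example over $k$.

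Put $E=\phi_*{\cal E}$ and $\nu=\check\phi/2q$. Since $\deg\Theta=(2g-2)/2q$, condition (1) of Lemma \ref{criterion} holds with $a=2g-2$. In a frame adapted to $\Theta$, the cocycle of ${\cal E}$ is congruent to $1$ modulo $t$, and its lower left entry is $bt+O(t^2)$ with $b\ne0$. So $\nu$ is transversal, and the limit in Step 1 is $u_\phi(bt)$. Condition (2) follows as in that step. By Theorem \ref{sl2} and Lemma \ref{criterion}, $E$ is semistable.

Consider the Harder-Narasimhan filtration of $V$ by submodules, with the average $\check\phi$-weight as slope. We claim that each step $W$ is stable under the upper triangular group of $\SL_2$. Let ${\sf e}^{(i)}$ and ${\sf f}^{(j)}$ be the divided powers of the raising and lowering operators. Suppose that $W$ is stable under ${\sf e}^{(i')}$ for all $i'<i$. By Kostant's commutation formula, ${\sf e}^{(i)}:W\to V/W$ then commutes with ${\sf f}^{(j)}$ for $j<q$. It raises weights, and all Harder-Narasimhan slopes of $W$ exceed those of $V/W$. So it is zero, and the claim follows by induction.

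Thus $W$ defines a subbundle of $\pi^*E(V)$. It is also stable under the $N$-th Frobenius kernel of $\SL_2$, in which the cocycle of ${\cal E}$ takes its values. So the subbundle descends to $S$. Its slope is $2g-2$ times the average $\nu$-weight of $W$. Hence $\I(E(V))$ is at least $2g-2$ times the gap of $(\phi,q)$. This proves optimality for $n=1$.

For $n>1$, pull $E$ back to $X=S\times\P^{n-1}$, polarized by a point of $S$ and a hyperplane. Then $\sigma(X)=(2g-2,0,\dots,0)$, and pull-back preserves degrees. The class $H^{n-1}$ is a positive combination of a copy of $S$ and a line. Restricting a rational reduction to general curves of these two kinds shows that the pull-back of $E$ is semistable. \qed

\section{Computation of the constant}

Let $L(a)$ now denote the simple $\SL_2$-module of highest weight $a$. We write $M^{[r]}$ for the Frobenius twist of $M$ which multiplies weights by $r$, and $M\langle b\rangle$ for $M$ with its weights shifted by $b$. Weights are taken for $\check\phi$, and submodules are graded subspaces stable under $\alpha_q$. We use Steinberg's tensor product theorem and the basic properties of tilting modules (\cite{Ja}, II.3 and II.E).

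\begin{lemma}\label{gap}
\begin{enumerate}
\item Suppose that $V$ is obtained by extensions and direct summands from modules $L(a)\langle b\rangle$ with $a<q$ and $|b|\le B$. Then its gap is at most $B/q$.
\item If $D$ is a weight of the $\SL_2$-module $V$, then its gap is at least $(D-q+1)/q$.
\end{enumerate}
\end{lemma}
\proof For $a<q$, a submodule of $L(a)$ is stable under $B^-$. It defines a subbundle of a trivial bundle on $\P^1$, so its average weight is $\le0$. Quotients of $L(a)$ therefore have average weight $\ge0$. Bounds for the average weights of submodules and quotients pass to extensions and summands. This gives (1).

The Steinberg module $L(q-1)$ is free of rank one over the group algebra of $\alpha_q$. So a vector of weight $D$ generates a quotient of $L(q-1)\langle D-q+1\rangle$, which has average weight at least $D-q+1$. Applying this to $V$ and $V^*$ gives (2). \qed

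\head{Proof of Theorem \ref{values}}

(1) Let $(\phi,q)$ be admissible. By Theorem \ref{sl2} and Lemma \ref{simple}, the weights of $\check\phi$ on $V$ are at most $q\,\hgt(\rho)/p$. So the composition factors of $V$ over $\SL_2$ are $L(a)\otimes L(b)^{[q]}$ with $a<q$ and $b\le\lfloor\hgt(\rho)/p\rfloor$. The group $\alpha_q$ acts trivially on $L(b)^{[q]}$. The upper bound now follows from Lemma \ref{gap}(1).

For $G=\SL_2$ and $V=L(a+pb)$ with $a<p$, take $\phi={\rm id}$ and $q=p$. Then $L(a)\langle pb\rangle$ and $L(a)\langle-pb\rangle$ are summands of $V$, so equality holds. If $p$ is at least the Coxeter number $h$, there is a principal homomorphism $\phi$, for which $\check\phi$ is the sum of the positive coroots \cite{Ser}. Its weights on ${\rm Lie}(G)$ are at most $2h-2$, so $(\phi,p)$ is admissible. Lemma \ref{gap}(2) gives the lower bound.

\medskip
(2) A pair $(\phi,q)$ is admissible exactly when its weights on each $k^{r_i}$ are less than $q=p^N$. The composition factors of $k^{r_i}$ then have the form
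\begin{equation}\label{factors}
\bigotimes_{j=1}^NL(d_{ij}-1)^{[q/p^j]},\qquad1\le d_{ij}\le p,\qquad\prod_jd_{ij}\le r_i.
\end{equation}
So $V$ is filtered by modules $\bigotimes_jM_j^{[q/p^j]}$, where $M_j=\bigotimes_iL(d_{ij}-1)$ is a tilting module of highest weight $n_j=\sum_i(d_{ij}-1)$.

The indecomposable tilting module $T(a)$ is $L(a)$ for $a\le p-1$. For $a\ge p-1$ it is a summand of $L(p-1)\otimes T(a-p+1)$. Filter the second factor by $B^-$-submodules with one-dimensional quotients. We see that $M_j$ is obtained by extensions and summands from modules $L(a)\langle b\rangle$ with $a<p$ and $|b|\le(n_j-p+1)_+$. By Steinberg's theorem, Lemma \ref{gap}(1) applies to $\bigotimes_jM_j^{[q/p^j]}$ with $B=q\sum_jp^{-j}(n_j-p+1)_+$, and to $V$ with the largest of these numbers. This is the upper bound.

Deleting a column $j$ with $n_j\le p-1$ and renumbering the others does not decrease the sum. So the maximum exists. If it is non-zero, it is attained by an array with $n_j\ge p$ for $j\le N$ and $d_{ij}=1$ for $j>N$, for some $N$. Let $\SL_2$ act on $k^{r_i}$ by (\ref{factors}) and a trivial complement. The highest weight of $V$ is $D=q\sum_{j\le N}n_jp^{-j}$, and
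$$\frac{D-q+1}{q}=\sum_{j\le N}p^{-j}(n_j-p+1).$$
Lemma \ref{gap}(2) completes the proof. \qed

\rem\label{so8} We show that Theorem \ref{linear} can fail on a surface when $p$ is bad. Let $p=2$, and let $X$ be the product of a curve $S$ of genus at least $2$ and an elliptic curve. Then $\sigma(X)=(\sigma_1,0)$, with $\sigma_1=\deg{\rm pr}_1^*\Omega_S$. The bundle ${\cal A}=\pi_*{\cal O}_{X_2}$ has rank $4$, and $F^*{\cal A}\cong({\cal O}\oplus{\rm pr}_1^*\Omega_S)^{\oplus2}$.

On ${\cal A}\oplus{\cal A}^*$ consider the non-degenerate quadratic form $(s,f)\mapsto f(s)+s^2$, with values in ${\cal O}_X$. The summand ${\cal A}^*$ is totally singular, so we obtain an ${\rm SO}_8$-bundle $E$. A totally singular subsheaf meets ${\cal A}$ in zero. It therefore embeds in ${\cal A}^*$ and has degree $\le0$. Hence $E$ is semistable. For $V=(\wedge^2k^8)^{[2]}$ we have $E(V)=\wedge^2F^*({\cal A}\oplus{\cal A}^*)$, so $\I(E(V))=4\sigma_1$.

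On the other hand, let $(\phi,q)$ be admissible, and let $D<2q$ be the highest weight of $\check\phi$ on ${\rm Lie}({\rm SO}_8)$. As $\dim L(D)\le28$, the number $D$ has at most four non-zero binary digits. So $D\le\frac{15}{16}\cdot2q$. The weights of $\check\phi$ on $V$ lie between $-2D$ and $2D$. Therefore $c(\rho)\le15/4<4$.

\begin{thebibliography}{99}

\bibitem{Be} K. Behrend, Semi-stability of reductive group schemes over curves, Math. Ann. 301 (1995), 281--305.

\bibitem{CH} F. Coiai and Y. I. Holla, Extension of structure groups of principal bundles in positive characteristic, arXiv:math/0312280.

\bibitem{Gi} D. Gieseker, Stable vector bundles and the Frobenius morphism, Ann. Sci. \'Ecole Norm. Sup. 6 (1973), 95--101.

\bibitem{GM} S. Gurjar and V. Mehta, Rationality of the instability parabolic and related results, arXiv:1111.2799.

\bibitem{Ha} G. Harder, Halbeinfache Gruppenschemata \"uber vollst\"andigen Kurven, Invent. Math. 6 (1968), 107--149.

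\bibitem{He} S. Herpel, On the smoothness of centralizers in reductive groups, Trans. Amer. Math. Soc. 365 (2013), 3753--3774.

\bibitem{Ho} Y. Hoshi, Frobenius-projective structures on curves in positive characteristic, Publ. Res. Inst. Math. Sci. 56 (2020), 401--430.

\bibitem{IMP} S. Ilangovan, V. B. Mehta and A. J. Parameswaran, Semistability and semisimplicity in representations of low height in positive characteristic, in: A tribute to C. S. Seshadri, Birkh\"auser, 2003, 271--282.

\bibitem{Ja} J. C. Jantzen, Representations of algebraic groups, second edition, Amer. Math. Soc., 2003.

\bibitem{Ke} G. Kempf, Instability in invariant theory, Ann. of Math. 108 (1978), 299--316.

\bibitem{La} A. Langer, Semistable principal $G$-bundles in positive characteristic, Duke Math. J. 128 (2005), 511--540.

\bibitem{Li} L. Li, Semistability of rational principal $GL_n$-bundles in positive characteristic, arXiv:1701.00252.

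\bibitem{Mc} G. McNinch, Optimal SL(2)-homomorphisms, Comment. Math. Helv. 80 (2005), 391--426.

\bibitem{RR} S. Ramanan and A. Ramanathan, Some remarks on the instability flag, T\^ohoku Math. J. 36 (1984), 269--291.

\bibitem{Ra} M. Raynaud, Contre-exemple au ``vanishing theorem'' en caract\'eristique $p>0$, in: C. P. Ramanujam, a tribute, Springer, 1978, 273--278.

\bibitem{Se} G. Seitz, Unipotent elements, tilting modules, and saturation, Invent. Math. 141 (2000), 467--502.

\bibitem{Ser} J.-P. Serre, Exemples de plongements des groupes ${\rm PSL}_2({\bf F}_p)$ dans des groupes de Lie simples, Invent. Math. 124 (1996), 525--562.

\bibitem{Si} C. Simpson, Iterated destabilizing modifications for vector bundles with connection, Contemp. Math. 522 (2010), 183--206.

\bibitem{Sun} H. M. Sun, Bogomolov's inequality for product type varieties in positive characteristic, arXiv:1907.08378.

\end{thebibliography}

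\end{document}
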